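\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\Lb}{\underline L}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sq}{\mathsf q}
\newcommand{\sv}{\mathsf v}
\newcommand{\spp}{\mathsf p}
\newcommand{\bg}{\mathbf g}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks[3]

\begin{document}
\title[The Exact Lifespan of 2-Dimensional Quasilinear Wave Equations]{The Exact Lifespan of Quasilinear Wave Equations Exterior to an Obstacle in $2\mathbf D$}
\author{Claude}
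\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lifespan $T_\e$ of solutions of size $\e$ to quadratic quasilinear wave equations outside a planar obstacle, with the Dirichlet condition. If the quasilinear part violates the null condition, then for all nontrivial smooth data with bounded support
\[
\lim_{\e\to0}\e^2T_\e=\tau_*^2,
\]
where $\tau_*$ is the John--H\"ormander constant of the exterior radiation field. No symmetry or nondegeneracy is assumed, and semilinear terms are allowed. The obstacle need only have a polynomially bounded cutoff resolvent, which covers all nontrapping obstacles and some trapping ones. The lower bound holds for every quadratic nonlinearity. The upper bound is proved by a partial Legendre transform, which turns shock formation into a change of type of Tricomi kind.
\end{abstract}

\maketitle

\section{Introduction}

Points of $\R\times\R^2$ are written $(t,x)$, with $x=r\omega$ and $\omega=(\cos\theta,\sin\theta)$, and we put $\hat\omega=(-1,\omega)$. We use the vector fields $\p=(\p_0,\p_1,\p_2)=(\p_t,\nabla)$, $\Omega=\p_\theta$, $\Gamma=(\p,\Omega)$, $L=\p_t+\p_r$ and $\Lb=\p_t-\p_r$. Repeated indices are summed.

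Let $\K\subset\R^2$ be the closure of a nonempty bounded open set with smooth boundary, and assume that $\D=\R^2\setminus\K$ is connected. Our subject is the problem
\begin{equation}\label{eq}
\begin{cases}
\Box u=Q(\p u,\p^2u),& t>0,\ x\in\D,\\
u|_{\p\K}=0,\\
u(0,\cdot)=f_\e,\quad \p_tu(0,\cdot)=g_\e,
\end{cases}
\end{equation}
where $\Box=\p_t^2-\Delta$ and the data have size $\e$. The nonlinearity is
\[
Q(\p u,\p^2u)=B(\p u)+h^{\alpha\beta}(\p u)\p_\alpha\p_\beta u .
\]
Here $B$ and $h^{\alpha\beta}=h^{\beta\alpha}$ are smooth real functions on $\R^3$ with
\[
B(\xi)=B_2(\xi)+O(|\xi|^3),\qquad h^{\alpha\beta}(\xi)=B^{\alpha\beta}_\gamma\xi_\gamma+O(|\xi|^2),
\]
and $B_2$ is a quadratic form. The failure of the null condition is measured by
\[
a(\omega)=B^{\alpha\beta}_\gamma\hat\omega_\alpha\hat\omega_\beta\hat\omega_\gamma,\qquad b(\omega)=B_2(\hat\omega).
\]

For the Cauchy problem in $\R^2$, H\"ormander \cite[\S6.5]{Hor} bounded $\liminf\e^2T_\e$ from below by an explicit constant, computed from the Friedlander radiation field. Alinhac \cite{Ali1,Ali2} proved that this constant is exact when the function which defines it has a unique, nondegenerate extremum. In three dimensions, the geometric theory of Christodoulou \cite{Chr} and Speck \cite{Spe} gives sharp upper bounds without such a hypothesis.

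Outside obstacles in $\R^3$, almost global existence is due to Keel--Smith--Sogge \cite{KSS2,KSS3}; see also Metcalfe--Sogge \cite{MS}, and Katayama--Kubo \cite{KK} for the precise lower bound in the semilinear case. In $\R^2$, cubic nonlinearities were treated by Kubo \cite{Kubo}, and quadratic ones satisfying null conditions by Hou--Yin--Yuan \cite{HYY} and Hou--Yin \cite{HY}.

For general quadratic nonlinearities and star-shaped $\K$, Lai--Ren--Xu \cite{LRX} obtained existence up to the time $T$ given by $\e^2T\ln^3T=A$, for some constant $A>0$. The closest result to ours is that of Ding--Hou--Yin \cite{DHY}. For convex $\K$ and $B=0$, with either the Dirichlet or the Neumann condition, they removed the logarithm and obtained the analogue of H\"ormander's constant. They proved a matching upper bound for radial solutions of $\p_t^2u=c^2(\p_tu)\Delta u$ outside a disc. They also remarked that Alinhac's method gives the upper bound under his nondegeneracy hypothesis \cite[Remark 1.2]{DHY}. The existence of the limit for $B=0$ is announced for a forthcoming paper in \cite[Remark 1.4]{HY}; we have not seen a proof.

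In this paper we prove the exact asymptotics for all nontrivial data, with semilinear terms present, and for a much larger class of obstacles. There are two difficulties.

The \textbf{first} is the behavior of low frequencies near the obstacle. The pointwise estimates of \cite{DHY} use the divergence form of the nonlinearity, which is lost when $b\not\equiv0$. We compare $u$ with H\"ormander's approximate solution $u_a$, as is done in \cite{DHY}, but we prove no pointwise decay inside the light cone. Instead we show that the $L^1_tL^\infty_x$ norm of $\p u$, and of its first few derivatives, is $O(|\log\e|^{1/2})$. The high energies then grow at most by a factor $\e^{-o(1)}$. This is harmless, because $u-u_a$ gains a power of $\e$. A fixed loss of derivatives is harmless as well, and so some trapping is allowed.

The \textbf{second} is to prove blowup without symmetry or nondegeneracy. We rescale the solution near an outgoing ray, add a large multiple of $(r-t)^2$, and take the Legendre transform in $r-t$. The result solves a single smooth fully nonlinear equation. This equation is hyperbolic where a certain second derivative $\mu$ is positive, and a shock corresponds to $\mu=0$. Since $\mu$ decreases along outgoing rays at its zeros, a multiplier estimate of the kind known for the Tricomi equation \cite{Fri} holds, with no loss of derivatives. Unfolding the singularity by a change of variables is the idea behind \cite{Ali1,Ali2}, and the positive bulk term in our estimate is the analogue of the one found by Christodoulou \cite{Chr}. We need neither an eikonal function nor a Nash--Moser iteration.

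We now state the hypotheses. The data $f_\e,g_\e\in C^\infty(\overline\D)$ are supported in a fixed disc $r\leq M$, satisfy the compatibility conditions for \eqref{eq} to infinite order, and
\begin{equation}\label{data}
(f_\e,g_\e)=\e(f,g)+O(\e^2)\quad\text{in }C^\infty(\overline\D).
\end{equation}
For example, one may take $(f_\e,g_\e)=\e(f,g)$ with $f,g\in C_c^\infty(\D)$. The lifespan $T_\e$ is the supremum of the $T$ for which \eqref{eq} has a solution in $C^\infty([0,T]\times\overline\D)$ that vanishes for $r\geq t+M$.

Let $\Delta_D$ be the Dirichlet Laplacian on $\D$. We assume that for each $\chi\in C_c^\infty(\R^2)$ there are $C$ and $n_0$ such that
\begin{equation}\label{res}
\|\chi(-\Delta_D-\lambda^2)^{-1}\chi\|_{L^2\to L^2}\leq C(1+|\lambda|)^{n_0},\qquad 0<\operatorname{Im}\lambda\leq1 .
\end{equation}

Let $u_0$ solve $\Box u_0=0$ in $\D$ with the Dirichlet condition and the data $(f,g)$. Its radiation field is
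\[
U_0(q,\omega)=\lim_{r\to\infty}r^{1/2}u_0(r-q,r\omega);
\]
see Lemma \ref{rad}. Put $V_0=\p_qU_0$, and define $\tau(\omega),\tau_*\in(0,\infty]$ by
\begin{equation}\label{tau}
\frac1{\tau(\omega)}=\sup_{q\in\R}\big(-a(\omega)\p_qV_0(q,\omega)-b(\omega)V_0(q,\omega)\big),\qquad \tau_*=\inf_\omega\tau(\omega).
\end{equation}

\begin{thm}\label{main}
Assume \eqref{data} and \eqref{res}.
\begin{enumerate}
\item[(i)] For every $Q$ as above, $\liminf_{\e\to0}\e^2T_\e\geq\tau_*^2>0$.
\item[(ii)] If $a\not\equiv0$ and $(f,g)\neq(0,0)$, then $\tau_*<\infty$ and
\[
\lim_{\e\to0}\e^2T_\e=\tau_*^2 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
For bounded $\lambda$, \eqref{res} holds for every obstacle; see \cite{CD} for $\lambda$ near $0$. By the maximum principle, it is enough to know the high frequency bound on the real axis. That bound holds for nontrapping obstacles \cite{Vai,MRS,MeS}, in particular for star-shaped ones. By a theorem of Vacossin \cite{Vac}, it also holds for any finite union of disjoint strictly convex obstacles, none of which meets the convex hull of two others. We do not treat obstacles for which \eqref{res} fails, nor the Neumann condition.
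\end{rem}

\begin{rem}
The hypothesis $a\not\equiv0$ cannot be removed from (ii). For $Q=u_t^2/(1+u_t^2)$ we have $a\equiv0$ and $b\equiv1$. Since $U_0\in L^2$, the function $V_0$ takes both signs for nontrivial data, so $\tau_*<\infty$. However, $T_\e=\infty$. Indeed, all derivatives of this nonlinearity are bounded. The energy estimates for $u$, $u_t$, $u_{tt}$ and the inequality $\|u_{tt}\|_{L^4}^2\leq C\|u_{tt}\|_{L^2}\|\nabla u_{tt}\|_{L^2}$ therefore bound $\p u$ in $H^2$ on every finite time interval. Thus, when $a\equiv0$, the quadratic terms alone do not force blowup. We prove no upper bound in that case.
\end{rem}

Section 2 collects elementary inequalities and estimates in the whole plane. Section 3 contains the estimates in the exterior domain and the construction of the approximate solution. The lower bound in Theorem \ref{main} is proved in Section 4, and the upper bound in Section 5.

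\section{Preliminary}

After a dilation we may assume that $\K\subset\{r<1\}$, and we take $M\geq2$. Fix a radial $\chi\in C_c^\infty(\{r<2\})$ with $\chi=1$ for $r\leq1$. We write $\jb r=(1+r^2)^{1/2}$ and $|\Gamma^{\leq k}v|=\sum_{|I|\leq k}|\Gamma^Iv|$, and $\|\cdot\|$ is the norm of $L^2(\D)$. Mixed norms $L^pL^q$ are taken over $[0,T]\times\D$, where $T\geq1$. Constants never depend on $T$ or $\e$. Put
\[
\ell_T=\log(2+T),\qquad\varpi(x)=\jb r^{-1/2}\log^{1/2}(2+r).
\]
A function $v\in C^\infty([0,T]\times\overline\D)$ is called \emph{admissible} if it vanishes on $\p\K$ and for $r\geq t+M$. We use the norms
\begin{align*}
E_k(v)&=\|\Gamma^{\leq k}\p v\|_{L^\infty L^2},& N_k(v)&=E_k(v)+\|\Gamma^{\leq k}\Box v\|_{L^1L^2},\\
X_k(v)&=\|\jb r^{-1/2}\Gamma^{\leq k}\p v\|_{L^2L^2},& Y_k(v)&=\|\p^{\leq k}v\|_{L^2L^2(r\leq3)} .
\end{align*}
The norms $E_k^0$ and $N_k^0$ are defined in the same way, with $\p$ in place of $\Gamma$.

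\begin{lem}
For $v\in C_c^\infty(\overline\D)$ supported in $r\leq R$, where $R\geq2$,
\begin{align}
\|\jb r^{1/2}v\|_{L^\infty}&\leq C\sum_{|I|+j\leq2}\|\nabla^I\Omega^jv\|,\label{sob}\\
R^{-1/2}\|v\|&\leq C\|\jb r^{-1/2}v\|\leq C'R^{1/2}\|\nabla v\|.\label{hardy}
\end{align}
If also $v|_{\p\K}=0$, then for each $\rho$ and $j$,
\begin{equation}\label{ell}
\|v\|_{L^2(r\leq\rho)}\leq C_\rho\|\nabla v\|,\qquad \|\nabla v\|_{H^{j+1}}\leq C\big(\|\Delta v\|_{H^j}+\|\nabla v\|\big).
\end{equation}
For smooth $v$ with compact support in $[0,T]\times\overline\D$, $p\in\{1,\infty\}$ and $0\leq j\leq J$,
\begin{equation}\label{interp}
\|\Gamma^{\leq j}v\|_{L^pL^2}\leq C\|v\|_{L^pL^2}^{1-j/J}\|\Gamma^{\leq J}v\|_{L^pL^2}^{j/J}.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{sob} is the usual weighted Sobolev inequality; see \cite[Section 2]{LRX}. Inequality \eqref{hardy} follows from $\int_1^\infty v^2dr\leq4\int_1^\infty r^2v_r^2dr$ and the Poincar\'e inequality on $\D\cap\{r<2\}$. The estimates \eqref{ell} are the Poincar\'e inequality and elliptic regularity.

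For \eqref{interp}, each field $Z$ in $\Gamma$ satisfies Landau's inequality
\[
\|Zv\|_{L^pL^2}^2\leq C\|v\|_{L^pL^2}\|\Gamma^{\leq2}v\|_{L^pL^2}.
\]
For $Z=\Omega$, use the rotation group on $r\geq1$ and $|\Omega v|\leq|\nabla v|$ on $r\leq1$. Hence $A_j=\|\Gamma^{\leq j}v\|_{L^pL^2}$ satisfies $A_j^2\leq CA_{j-1}A_{j+1}$, which gives \eqref{interp}.
\end{proof}

Applying \eqref{sob} to $\Gamma^I\p v$ and to $\jb r^{-1/2}\Gamma^I\p v$, we get
\begin{equation}\label{Linf}
\|\jb r^{1/2}\Gamma^{\leq k}\p v\|_{L^\infty L^\infty}\leq CE_{k+2}(v),\qquad
\|\Gamma^{\leq k}\p v\|_{L^1L^\infty}\leq CT^{1/2}X_{k+2}(v).
\end{equation}

In the next lemma the norms are taken over $[0,T]\times\R^2$. The estimate \eqref{kss} is of the type introduced in \cite{SS,KSS2}.

\begin{lem}\label{free}
Let $F$ be smooth, vanish near $t=0$ and be supported in $r\leq t+M$. Let $\Box v=F$ in $[0,T]\times\R^2$, with zero data. Then
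\begin{gather}
\sup_{R>0}R^{-1/2}\|\p v\|_{L^2L^2(r\leq R)}+\ell_T^{-1/2}\|\jb r^{-1/2}\p v\|_{L^2L^2}\leq C\|F\|_{L^1L^2},\label{kss}\\
\|v\|_{L^2L^2(r\leq4)}\leq C\|F\|_{L^1L^2}+C\|\varpi F\|_{L^1L^1}.\label{low}
\end{gather}
If $F$ is supported in $r\leq2$, then
\begin{equation}\label{cpt}
\|\jb r^{-1/2}\p v\|_{L^2L^2}\leq C\|F\|_{L^2L^2}+C\ell_T^{1/2}\|F\|_{L^2L^2}^{1/2}\|\p_tF\|_{L^2L^2}^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\hat\varphi$ is supported in the sector $\xi_1\geq|\xi|/2$. The change of variables $\xi\mapsto(|\xi|,\xi_2)$ and Plancherel's theorem give $\sup_{x_1}\|e^{it|D|}\varphi\|_{L^2_{t,x_2}}\leq C\|\varphi\|_{L^2}$. Using four sectors, we obtain for all $\varphi$
\begin{equation}\label{smooth}
\|e^{\pm it|D|}\varphi\|_{L^2(\R\times\{r\leq R\})}\leq CR^{1/2}\|\varphi\|_{L^2}.
\end{equation}
Duhamel's formula and a sum over dyadic $R\leq2(T+M)$ give \eqref{kss}.

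For \eqref{low}, take $\beta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. The part $(1-\beta(|D|))v$ is bounded by \eqref{smooth}. The part $\beta(|D|)v$ is the convolution of $F$ with the restriction to $t>0$ of
\[
\frac1{2\pi}\int_0^\infty\sin(t\lambda)J_0(\lambda|x|)\beta(\lambda)\,d\lambda .
\]
Since $|J_0(s)|\leq C(1+s)^{-1/2}$, the $L^2_t$ norm of this kernel is at most $C\varpi(x)$. Minkowski's inequality now gives \eqref{low}.

For \eqref{cpt}, extend $F$ evenly across $t=T$, and take the Fourier--Laplace transform in $t$ on the line $\operatorname{Im}\lambda=1/T$. Then $\hat v(\lambda)=\frac i4H^{(1)}_0(\lambda|\cdot|)*\hat F(\lambda)$, and
\[
|\lambda H_0^{(1)}(\lambda d)|+|\lambda H_1^{(1)}(\lambda d)|\leq C\big(d^{-1}+|\lambda|^{1/2}d^{-1/2}\big),\qquad d>0 .
\]
We use Young's inequality for $r\leq4$ and this pointwise bound for $r\geq4$, and find
\[
\|\jb r^{-1/2}(\lambda\hat v,\nabla\hat v)\|_{L^2(r\leq T+M)}\leq C\big(1+\ell_T^{1/2}|\lambda|^{1/2}\big)\|\hat F(\lambda)\|_{L^2}.
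\]
Plancherel's theorem and the Cauchy--Schwarz inequality complete the proof.
\end{proof}

We shall use two standard facts. First, let $\Box_h=\Box-h^{\alpha\beta}\p_\alpha\p_\beta$, with $h$ small in $L^\infty$. Every admissible $v$ has an energy $\mathcal E_v(t)$, comparable to $\|\p v(t)\|^2$, such that
\begin{equation}\label{en}
\mathcal E_v'(t)\leq C\|\p h(t)\|_{L^\infty}\mathcal E_v(t)+C\int_\D|\Box_hv|\,|\p_tv|\,dx .
\end{equation}
Second, we use the local theory for \eqref{eq}; see \cite{ShT} and \cite[\S9]{KSS1}. For small $\e$ there is an admissible solution on $[0,1]$, and each of its Sobolev norms is $O(\e)$. There is an integer $k_0$ such that the solution continues smoothly as long as $\|\p^{\leq k_0}\p u(t)\|$ stays below a small fixed constant. By \eqref{en}, any smooth admissible solution with the same data agrees with this one.

\section{Weighted Estimates, Energy Estimates and the Approximate Solution}

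The following lemma is the only place where \eqref{res} is used directly. The cutoff argument is the one used in \cite{SS,Bur}.

\begin{lem}\label{ext}
There is an integer $m$, depending only on $\K$, such that for all $k$ and all admissible $v$,
\begin{align}
Y_k(v)&\leq CN^0_{k+m}(v)+C\|\varpi\Box v\|_{L^1L^1},\label{Y}\\
X_k(v)&\leq CY_{k+1}(v)+C\ell_T^{1/2}N_{k+m}(v)^{1/2}\big(N_{k+m}(v)+Y_{k+1}(v)\big)^{1/2}.\label{X}
\end{align}
\end{lem}

\begin{proof}
By \eqref{hardy}, $\|\Gamma^{\leq j}\p^{\leq1}v(t)\|\leq CE_j(v)$ for $t\leq1$, and likewise with $\p$ in place of $\Gamma$. After multiplying by a cutoff in time, we may therefore assume that $v=0$ near $t=0$.

Let $F=\Box v$, and let $v_1$ solve $\Box v_1=(1-\chi)F$ in the whole plane with zero data. Then $z=v-(1-\chi)v_1$ is admissible, and
\[
\Box z=G:=(2\chi-\chi^2)F+[\Box,\chi]v_1
\]
is supported in $r\leq2$. By \eqref{kss} and the Sobolev inequality in $t$,
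\[
\|\p^{\leq j}\p v_1\|_{L^2L^2(r\leq4)}\leq CN_j^0(v),\qquad\|\p^{\leq j}F\|_{L^2L^2}\leq CN^0_{j+1}(v).
\]
Together with \eqref{low}, this gives
\[
\|\p^{\leq j}G\|_{L^2L^2}\leq CN^0_{j+1}(v)+C\|\varpi F\|_{L^1L^1},\qquad
\|\p^{\leq j}\p_tG\|_{L^2L^2}\leq CN^0_{j+2}(v).
\]

Take the exponent $n_0$ in \eqref{res} to be a nonnegative integer, and extend $G$ past $t=T$ with comparable $H^{n_0}_tL^2_x$ norm. Plancherel's theorem on the line $\operatorname{Im}\lambda=1/T$ gives
\[
\|z\|_{L^2L^2(r\leq4)}\leq C\|\p_t^{\leq n_0}G\|_{L^2L^2}.
\]
The same estimate applies to each $\p_t^jz$. Local elliptic regularity for $\Delta z=\p_t^2z-G$ then yields
\[
Y_k(z)\leq C\|\p^{\leq k+n_0+1}G\|_{L^2L^2},
\]
and the same bound for $\p_tz$ in terms of $\p_tG$. With $m=n_0+4$, we obtain \eqref{Y} and also
\begin{equation}\label{Yt}
Y_{k+1}(\p_tv)\leq CN^0_{k+m}(v).
\end{equation}

For $|I|\leq k$, the function $(1-\chi)\Gamma^Iv$ solves the wave equation in the whole plane with source $(1-\chi)\Gamma^IF-[\Box,\chi]\Gamma^Iv$. Apply \eqref{kss} to the first term and \eqref{cpt} to the second. The region $r\leq2$ contributes at most $CY_{k+1}(v)$ to $X_k(v)$, so
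\[
X_k(v)\leq C\ell_T^{1/2}N_k(v)+CY_{k+1}(v)+C\ell_T^{1/2}Y_{k+1}(v)^{1/2}Y_{k+1}(\p_tv)^{1/2}.
\]
Now \eqref{X} follows from \eqref{Yt}.
\end{proof}

We turn to the higher order energy estimates.

\begin{lem}\label{high}
Let $1\leq K\leq2k-1$, and let $u$ be an admissible solution of $\Box u=Q(\p u,\p^2u)$. Suppose that $\mm(t)=\|\Gamma^{\leq k}\p u(t)\|_{L^\infty}$ is bounded by a small constant depending on $k$. Put $A=\exp(C\int_0^T\mm\,dt)$ and $D_K=\|\p^{\leq K}\p u(0)\|$. Then
\[
N^0_{K-1}(u)\leq CAD_K,\qquad N_{K-1}(u)\leq CA\big(D_K+Y_{K+1}(u)\big).
\]
If $Q=0$, these estimates hold for every $K$, with $A=1$ and without smallness.
\end{lem}

\begin{proof}
Let $h=h(\p u)$. In the Leibniz expansion of $\Gamma^IQ$ with $|I|\leq K$, each product has at most one factor $\Gamma^{I'}\p u$ with $|I'|>k$. Hence
\begin{equation}\label{leib}
\sum_{|I|\leq K}|\Box_h\Gamma^Iu|+|\Gamma^{\leq K-1}\Box u|\leq C\mm\,|\Gamma^{\leq K}\p u|,
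\end{equation}
and the same holds with $\p$ in place of $\Gamma$ on both sides. The functions $\p_t^ju$ are admissible. By \eqref{ell} and induction on the number of spatial derivatives,
\[
\|\p^{\leq K}\p u(t)\|\leq C\sum_{j\leq K}\|\p\p_t^ju(t)\|+C\|\p^{\leq K-1}\Box u(t)\|.
\]
The last term is absorbed, by \eqref{leib}. So \eqref{en} and Gronwall's inequality give $E^0_K(u)\leq CAD_K$.

Next let $\mathcal E(t)$ be the sum of the energies of $(1-\chi)\Gamma^Iu$ over $|I|\leq K$. Then $\|\Gamma^{\leq K}\p u(t)\|\leq C\mathcal E(t)^{1/2}+CE_K^0(u)$. The commutator $[\Box_h,\chi]$ has order one and is supported in $r\leq2$. Thus \eqref{en} and \eqref{leib} give
\[
\mathcal E'\leq C\mm\big(\mathcal E+E^0_K(u)^2\big)+C\|\p^{\leq K+1}u(t)\|^2_{L^2(r\leq2)}.
\]
It follows that $E_K(u)\leq CA(D_K+Y_{K+1}(u))$. The bounds for $\Box u$ follow by integrating \eqref{leib}.
\end{proof}

The next lemma describes the linear solution. Its proof uses the multiplier $t\p_t+r\p_r+\frac12$ of Morawetz \cite{Mor}, as does \cite{LRX}. Here the boundary term has no sign, and we bound it by Lemma \ref{ext}. Norms of functions of $(q,\omega)$ refer to the measure $dq\,d\theta$.

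\begin{lem}\label{rad}
For all $k$ and $T$,
\begin{equation}\label{u0}
N_k(u_0)+Y_k(u_0)+\ell_T^{-1/2}X_k(u_0)\leq C_k .
\end{equation}
The limit defining $U_0$ exists in $L^2_{\rm loc}$. The function $U_0$ is smooth, vanishes for $q\geq M$ and belongs to $L^2$. Moreover $\jb q^{1/4}\p^I_{q,\theta}V_0\in L^2$ for all $I$, and for $t\geq4$,
\begin{equation}\label{asym}
\big\|\p u_0(t)-\hat\omega\,r^{-1/2}V_0(r-t,\omega)\mathbf 1_{\{r\geq t/2\}}\big\|\leq Ct^{-1/2}.
\end{equation}
In particular, $V_0\neq0$ if $(f,g)\neq(0,0)$.
\end{lem}

\begin{proof}
Lemma \ref{high} bounds $N^0_k(u_0)$, and then \eqref{Y} bounds $Y_k(u_0)$. Lemma \ref{high} and \eqref{X} give the rest of \eqref{u0}.

Let $\Lambda=(-\Delta_D)^{1/2}$. By \eqref{ell}, $|\int g\varphi\,dx|\leq C\|\Lambda\varphi\|$ for $\varphi\in H_0^1(\D)$, so $g$ lies in the range of $\Lambda$. Since $u_0=\cos(t\Lambda)f+\sin(t\Lambda)\Lambda^{-1}g$, we have $\|u_0(t)\|\leq C$.

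With $\vec n$ the outer normal of $\K$, Morawetz's identity reads
\[
\frac d{dt}\int_\D\Big((t-r)|\p u_0|^2+r|Lu_0|^2+\frac{|\Omega u_0|^2}r+u_0\p_tu_0\Big)dx=-\int_{\p\K}(x\cdot\vec n)|\p_{\vec n}u_0|^2dS .
\]
The right side is integrable in time, by the trace theorem and the bound for $Y_2(u_0)$. Since $t-r\geq-M$ on the support of $u_0$, we obtain
\begin{equation}\label{mor}
\int_\D\Big(\jb{t-r}|\p u_0|^2+r|Lu_0|^2+\frac{|\Omega u_0|^2}r\Big)dx\leq C .
\end{equation}

Regard $W=r^{1/2}u_0$ and $P=-\frac12\Lb W$ as functions of $(t,q,\theta)$, where $q=r-t$. The wave equation says that $LP=-\frac12r^{-2}(\Omega^2+\frac14)W$. For $t\geq4$,
\[
\|\Omega^2u_0\|_{L^2(r\geq1)}^2\leq\|u_0\|\,\|\Omega^4u_0\|\leq Ct\|\nabla\Omega^3u_0\|\leq Ct,
\]
so $\|LP\|_{L^2(q\geq-t/2)}\leq Ct^{-3/2}$. Thus $P$ has a limit $V_0$ as $t\to\infty$, and
\[
\|P(t)-V_0\|_{L^2(q\geq-t/2)}\leq Ct^{-1/2}.
\]
We also have
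\[
\p u_0-\hat\omega r^{-1/2}P=O\big(|Lu_0|+r^{-1}|\Omega u_0|+r^{-1}|u_0|\big),
\]
so \eqref{asym} follows from \eqref{mor}. Conservation of energy then gives $\|\p u_0\|^2=2\|V_0\|_{L^2}^2$.

By \eqref{u0} and \eqref{mor}, the functions $W$, $\jb q^{1/2}P$ and $\p^I_{q,\theta}P$ are bounded in $L^2(q\geq-t/2)$, uniformly in $t$. Hence $\jb q^{1/2}V_0$ and all $\p^IV_0$ lie in $L^2$. Integration by parts gives
\[
\|\jb q^{1/4}\p^IV_0\|_{L^2}^2\leq C\|\jb q^{1/2}V_0\|_{L^2}\|V_0\|_{H^{2|I|}}.
\]
Finally, $\p_rW=P+\frac12LW\to V_0$ in $L^2_{\rm loc}$. Therefore $W\to U_0=-\int_q^\infty V_0$ in $L^2_{\rm loc}$, and $U_0\in L^2$.
\end{proof}

By Sobolev's inequality, $V_0$ and all its derivatives are bounded and tend to $0$ as $|q|\to\infty$. Consequently $1/\tau(\omega)$ is continuous and $\tau_*>0$.

The asymptotic equation for \eqref{eq} is
\begin{equation}\label{prof}
\p_\tau V+aV\p_qV+bV^2=0,\qquad V|_{\tau=0}=V_0,
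\end{equation}
in which $\omega$ is a parameter. As in \cite[\S6.5]{Hor}, it is solved by $V(\tau,\sq(\tau,\xi))=\sv(\tau,\xi)$, where
\begin{equation}\label{char}
\sv=\frac{V_0(\xi)}{1+\tau bV_0(\xi)},\qquad \sq=\xi+a\int_0^\tau\sv\,d\tau',\qquad
\sq_\xi=\frac{1+\tau(aV_0'+bV_0)}{1+\tau bV_0}.
\end{equation}

\begin{lem}\label{profile}
\textup{(a)} We have $\sup_q(-bV_0)\leq1/\tau(\omega)$. The inequality is strict if $a(\omega)\neq0$ and $\tau(\omega)<\infty$.

\textup{(b)} If $a\not\equiv0$ and $(f,g)\neq(0,0)$, then $\tau_*<\infty$.

\textup{(c)} If $\bar\tau<\tau_*$, then \eqref{prof} has a smooth solution for $0\leq\tau\leq\bar\tau$, which vanishes for $q\geq M$. With $U=-\int_q^\infty V$, all derivatives in $(\tau,q,\theta)$ satisfy
\[
\|\jb q^{1/4}\p^IV(\tau)\|_{L^2}+\|\p^IV(\tau)\|_{L^\infty}\leq C_I,\qquad|\p^IU|\leq C_I\jb q^{1/4}.
\]
\end{lem}

\begin{proof}
(a) At a positive maximum of $-bV_0$ we have $V_0'=0$, which gives the inequality. Suppose that $a\neq0$ and that the maximum equals $\gamma=1/\tau(\omega)>0$. Then $b\neq0$, and $z=\gamma+bV_0$ is nonnegative, has a zero, and satisfies $(a/b)z'+z\geq0$. Hence $e^{bq/a}z$ is monotone, and so it vanishes on a half-line. This contradicts $z\to\gamma$ as $|q|\to\infty$.

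(b) Suppose that $\tau_*=\infty$ and $a(\omega)\neq0$. Then $ae^{bq/a}V_0$ is nondecreasing and vanishes for $q\geq M$. So $V_0(\cdot,\omega)$ has one sign and $U_0(\cdot,\omega)$ is monotone. The trigonometric polynomial $a$ has finitely many zeros, and $U_0\in L^2$. Therefore $U_0=0$, contrary to Lemma \ref{rad}.

(c) By (a), both $1+\tau bV_0$ and $\sq_\xi$ have positive lower bounds for $\tau\leq\bar\tau$. The function $\sq-\xi$ is bounded with all its derivatives, and each derivative of $\sv$ is bounded pointwise by a finite sum of terms $C|\p^IV_0|$. This gives the bounds for $V$. Those for $U$ follow from the Cauchy--Schwarz inequality in $q$ and Sobolev's inequality in $\theta$.
\end{proof}

Fix $\bar\tau<\tau_*$ and put $\ell=\log(1/\e)$. Choose smooth cutoffs with $\varphi=0$ on $[0,\frac13]$ and $\varphi=1$ on $[\frac12,\infty)$, and with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Following \cite{Hor,DHY}, we define
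\[
u_p=\e\varphi(r/t)\,r^{-1/2}U(\e\sqrt t,r-t,\omega),\qquad
u_a=\eta(\e t)\,\e u_0+(1-\eta(\e t))\,u_p .
\]
For small $\e$ the function $u_a$ is admissible. We write $Q[v]$ for $Q(\p v,\p^2v)$.

\begin{lem}\label{app}
For $1\leq T\leq\bar\tau^2\e^{-2}$ and every $k$,
\[
N_k(u_a)+Y_k(u_a)+\ell^{-1/2}X_k(u_a)\leq C_k\e,\qquad\|\Box u_a-Q[u_a]\|_{L^1L^2}\leq C\e^{5/4}.
\]
\end{lem}

\begin{proof}
Let $1/\e\leq t\leq T$, so that $\e\leq Ct^{-1/2}$. The support of $u_p$ lies in $t/3\leq r\leq t+M$, where $\p^IU=O(t^{1/4})$. We use $r^{1/2}\Box r^{-1/2}=L\Lb-r^{-2}(\Omega^2+\frac14)$, $Lq=0$, $\Lb q=-2$ and $L\tau=\Lb\tau=\frac12\e t^{-1/2}=O(t^{-1})$. They give
\begin{align*}
\p_\alpha u_p&=\e r^{-1/2}\big(\hat\omega_\alpha\varphi V+O(t^{-3/4})\big),\\
\p_\alpha\p_\beta u_p&=\e r^{-1/2}\big(\hat\omega_\alpha\hat\omega_\beta\varphi V_q+O(t^{-3/4})\big),\\
\Box u_p&=\e r^{-1/2}\big(-\e t^{-1/2}\varphi V_\tau-2(L\varphi)V+O(t^{-7/4})\big).
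\end{align*}
The remainders obey the same bounds after $\Gamma^I$ is applied. The function $L\varphi=O(t^{-1})$ is supported where $|q|\geq t/2$. Hence
\begin{equation}\label{up}
\|\Gamma^{\leq k}\p u_p(t)\|\leq C\e,\qquad\|\Gamma^{\leq k}\Box u_p(t)\|\leq C\e^2t^{-1/2}+C\e t^{-5/4}.
\end{equation}
Also, by \eqref{prof}, $Q[u_p]$ equals $-\e^2r^{-1}\varphi^2V_\tau$ up to an error of $L^2$ norm $O(\e t^{-5/4})$. Since $|\varphi^2r^{-1/2}-\varphi t^{-1/2}|\leq Ct^{-3/4}\jb q^{1/4}$ on the support of $u_p$, we obtain
\begin{equation}\label{errp}
\|\Box u_p(t)-Q[u_p](t)\|\leq C\e t^{-5/4}.
\end{equation}

For $1/\e\leq t\leq2/\e$, write $u_a=u_p+\eta(\e t)d$ with $d=\e u_0-u_p$. On this interval $\|\Gamma^{\leq k}\p d\|\leq C\e$, so \eqref{hardy} gives
\[
\e\|\Gamma^{\leq k}d\|+\e^{1/2}\|\jb r^{-1/2}\Gamma^{\leq k}d\|\leq C\e .
\]
These bounds, \eqref{u0} and \eqref{up} prove the first assertion.

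On the same interval $\|V(\e\sqrt t)-V_0\|_{L^2}\leq C\e^{1/2}$. So \eqref{asym}, the formula for $\p u_p$ and \eqref{hardy} give $\|\p d\|+\e\|d\|\leq C\e^{5/4}$. Thus $[\Box,\eta(\e t)]d$ has $L^1L^2$ norm $O(\e^{5/4})$. By \eqref{up}, the $L^1L^2$ norm of $\Box u_a$ over $t\leq2/\e$ is therefore $O(\e^{5/4})$. By \eqref{Linf}, that of $Q[u_a]$ over $t\leq2/\e$ is at most
\[
C\e^{-1/2}X_2(u_a)E_1(u_a)\leq C\e^{3/2}\ell^{1/2}.
\]
For $t\geq2/\e$ we integrate \eqref{errp}.
\end{proof}

\section{The Proof of Theorem \ref{main}: the Lower Bound}

Part (i) of Theorem \ref{main} is contained in the following statement.

\begin{thm}\label{lower}
Let $\bar\tau<\tau_*$. For small $\e$ we have $T_\e>\bar\tau^2\e^{-2}$. On $[0,\bar\tau^2\e^{-2}]$, the difference $w=u-u_a$ satisfies $E_j(w)=o(\e)$ as $\e\to0$, for every $j$.
\end{thm}

Fix any $k\geq\max(2m+8,k_0)$ and put $J=2k-m-4$, so that $J-1\geq k+m+3$. Assume that $u$ exists on $[0,T]$, where $1\leq T\leq\bar\tau^2\e^{-2}$, and that
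\begin{equation}\label{boot}
X_{k+2}(u)\leq\e\ell^{2/3},\qquad E_{k+2}(u)\leq\e^{1/2}.
\end{equation}
This holds for $T=1$. We shall deduce that, with $\delta=1/(9J)$,
\begin{equation}\label{goal}
X_{k+2}(u)\leq C\e\ell^{1/2},\qquad E_{k+2}(u)\leq C\e,\qquad N_{J-1}(w)\leq C\e^{1+\delta}.
\end{equation}
Since $k$ may be arbitrarily large, Theorem \ref{lower} then follows by continuity and the local theory.

Write $A\lessapprox A'$ if $A\leq C\exp(C\ell^{2/3})A'$. This factor is smaller than any fixed negative power of $\e$ when $\e$ is small. Let $\mm$ be as in Lemma \ref{high}, and put $\mm_a(t)=\|\p^{\leq1}\p u_a(t)\|_{L^\infty}$. By \eqref{Linf}, \eqref{boot} and Lemma \ref{app},
\begin{equation}\label{m}
\sup_t(\mm+\mm_a)\leq C\e^{1/2},\qquad\int_0^T(\mm+\mm_a)\,dt\leq C\ell^{2/3}.
\end{equation}

\subsection{Estimate of the high norms}
Lemma \ref{high} gives $N^0_{2k-2}(u)\lessapprox\e$. Since $|\Box u|\leq C|\p^{\leq1}\p u|^2$,
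\begin{equation}\label{L1}
\|\varpi\Box u\|_{L^1L^1}\leq C\ell^{1/2}\int_0^T\!\!\int_\D\jb r^{-1/2}|\p^{\leq1}\p u|^2dx\,dt .
\end{equation}
The right side is at most $C\ell^{1/2}T^{1/2}X_1(u)^2\lessapprox\e$. By \eqref{Y}, $Y_{J+2}(u)\lessapprox\e$. Lemma \ref{high} with $K=J+1$ and Lemma \ref{app} now give
\begin{equation}\label{NJ}
N_J(u)+N_J(w)\lessapprox\e .
\end{equation}

\subsection{Estimate of the difference}
With $h=h(\p u)$ we have
\[
\Box_hw=\big(h^{\alpha\beta}(\p u)-h^{\alpha\beta}(\p u_a)\big)\p_\alpha\p_\beta u_a+B(\p u)-B(\p u_a)-(\Box u_a-Q[u_a]).
\]
Hence $|\Box_hw|\leq C(\mm+\mm_a)|\p w|+|\Box u_a-Q[u_a]|$. Also $\|\p w(0)\|=O(\e^2)$. By \eqref{en}, \eqref{m} and Lemma \ref{app}, $E_0(w)\lessapprox\e^{5/4}$.

Interpolation with \eqref{NJ}, by \eqref{interp}, gives $E_1(w)\lessapprox\e^{9/8}$. Since $|\Box w|\leq|\Box_hw|+C\mm|\p^2w|$, it follows that $N_0(w)\lessapprox\e^{9/8}$. A second interpolation, applied to $\p w$ and to $\Box w$, gives $N_{J-1}(w)\lessapprox\e^{1+1/(8J)}$. This proves the last estimate in \eqref{goal}. By Lemma \ref{app} we also get
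\begin{equation}\label{Nsharp}
N_{J-1}(u)\leq C\e,
\end{equation}
which contains the second estimate in \eqref{goal}.

\subsection{Estimate of the weighted norm}
We return to the integral in \eqref{L1} and split it at $r=\rho:=\e^{\delta-2}$. The part $r\leq\rho$ is at most
\[
C\rho^{1/2}X_1(u)^2\leq C\e^{1+\delta/2}\ell^{4/3}.
\]
For $r\geq\rho$ the integrand is supported in $t\geq\rho-M>2/\e$, where $u=u_p+w$. By \eqref{up}, this part is at most
\[
C\int_0^T\e^2t^{-1/2}dt+CT\rho^{-1/2}E_1(w)^2\leq C\e+C\e^{1+3\delta/2}.
\]
Thus $\|\varpi\Box u\|_{L^1L^1}\leq C\e\ell^{1/2}$. By \eqref{Y}, \eqref{Nsharp} and Lemma \ref{app},
\[
Y_{k+3}(w)\leq Y_{k+3}(u)+Y_{k+3}(u_a)\leq C\e\ell^{1/2}.
\]
Finally we apply \eqref{X} to $w$ and obtain
\[
X_{k+2}(w)\leq C\e\ell^{1/2}+C\ell^{1/2}\big(\e^{1+\delta}\big)^{1/2}\big(\e\ell^{1/2}\big)^{1/2}\leq C\e\ell^{1/2}.
\]
Since $X_{k+2}(u_a)\leq C\e\ell^{1/2}$, this proves \eqref{goal} and Theorem \ref{lower}.

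\section{The Proof of Theorem \ref{main}: the Upper Bound}

Assume that $a\not\equiv0$ and $(f,g)\neq(0,0)$, so that $\tau_*<\infty$ by Lemma \ref{profile}. The function $1/\tau(\omega)$ is continuous and $a$ has finitely many zeros. Part (ii) of Theorem \ref{main} therefore follows from part (i) and the next result.

\begin{thm}\label{upper}
Let $\omega_1=(\cos\theta_1,\sin\theta_1)$ satisfy $a(\omega_1)\neq0$ and $\tau_1:=\tau(\omega_1)<\infty$. Then $\limsup_{\e\to0}\e^2T_\e\leq\tau_1^2$.
\end{thm}

In this section $a$, $b$, $V_0$, $\sv$ and $\sq$ are evaluated at $\omega_1$. Replacing $u$ by $-u$ changes the signs of $a$, $b$ and $V_0$, so we may assume that $a<0$. Fix $\tau_0>0$ with $3\tau_0<\tau_*$.

\subsection{The rescaled equation}
Put
\[
\tau=\e\sqrt t,\qquad q=r-t,\qquad y=\frac{\theta-\theta_1}\e,\qquad u=\e r^{-1/2}\phi(\tau,q,y).
\]
Then $\e^2r=\tau^2+\e^2q$ and
\[
\p_t=-\p_q+\frac{\e^2}{2\tau}\p_\tau,\qquad\p_r=\p_q,\qquad r^{-1}\Omega=\frac\e{\tau^2+\e^2q}\,\p_y .
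\]
After multiplication by $-\tau\e^{-3}r^{1/2}$, the equation $\Box u-Q[u]=0$ becomes
\begin{equation}\label{scaled}
\bg_\e^{ij}\p_i\p_j\phi+\mathbf f_\e=0,\qquad i,j\in\{\tau,q,y\}.
\end{equation}
The coefficients are functions of $(\tau,q,y)$, $\phi$ and the gradient of $\phi$. On compact subsets of $\{\tau>0\}$ they are smooth in these variables and in $\e$, up to $\e=0$. At $\e=0$ the equation is
\[
\phi_{\tau q}+\tau^{-3}\phi_{yy}+a\phi_q\phi_{qq}+b\phi_q^2=0,
\]
that is,
\[
\bg_0(\zeta,\zeta)=\zeta_\tau\zeta_q+a\phi_q\zeta_q^2+\tau^{-3}\zeta_y^2,\qquad\mathbf f_0=b\phi_q^2 .
\]
The form $\bg_0$ is Lorentzian, by which we mean that it has signature $(-,+,+)$.

\begin{lem}\label{conv}
For each $R$, as $\e\to0$, $\phi$ converges to $U(\tau,q,\omega_1)$ in $C^\infty$ on the set $\tau_0\leq\tau\leq2\tau_0$, $|q|\leq R$, $|y|\leq R$.
\end{lem}

\begin{proof}
Let $W=r^{1/2}u/\e$ and $\widetilde\Gamma=(\p_t,\p_r,\Omega)$. Consider the region $\tau_0/2\leq\tau\leq3\tau_0$, $q\geq-R$, with $\theta$ arbitrary. There $r^{1/2}u_a/\e=U$ for small $\e$. Theorem \ref{lower}, \eqref{Linf} and integration from $q=M$ show that $\widetilde\Gamma^I(W-U)\to0$ uniformly, for every $I$. In particular, each $\widetilde\Gamma^IW$ is bounded.

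The field $L_\e=\e^{-2}L$ commutes with $\widetilde\Gamma$, and $L_\e(\e^2r)=1$. The equation can be written as
\[
\Lb L_\e W=\e^{-2}r^{-2}(\Omega^2+\tfrac14)W+\e^{-3}r^{1/2}Q[u].
\]
The right side is a smooth function of $\e$, $\e^2r$, $\theta$ and the $\widetilde\Gamma^IW$ with $|I|\leq2$. Suppose that $L_\e^j\widetilde\Gamma^IW$ is bounded for $j\leq n$ and all $I$. Then $\Lb L_\e^{n+1}\widetilde\Gamma^IW$ is bounded for all $I$. The backward integral curve of $\Lb$ from a point of the region reaches $q=M$ within time $(R+M)/2$, and $W=0$ beyond that. So $L_\e^{n+1}\widetilde\Gamma^IW$ is bounded, on a $\tau$-interval that is shorter by $O(\e^2)$.

Since $\p_\tau=2\tau L_\e$, $\p_q=\p_r$ and $\p_y=\e\Omega$, induction shows that $\phi$ is bounded in $C^\infty$ on the stated set. It converges uniformly there, and the lemma follows.
\end{proof}

\subsection{The Legendre transform}
Let $\kappa>0$ be a constant, chosen below. Where $\phi_{qq}+\kappa>0$, introduce
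\begin{equation}\label{leg}
p=\phi_q+\kappa q,\qquad\psi(\tau,p,y)=pq-\phi-\tfrac12\kappa q^2,\qquad\mu=\psi_{pp}.
\end{equation}
Let the indices $A,A'$ range over $\{\tau,y\}$. Then $q=\psi_p$, $\phi_q=p-\kappa\psi_p$, $\phi_A=-\psi_A$, and
\[
\phi_{qq}=\frac1\mu-\kappa,\qquad\phi_{qA}=-\frac{\psi_{pA}}\mu,\qquad\phi_{AA'}=-\psi_{AA'}+\frac{\psi_{pA}\psi_{pA'}}\mu .
\]
Let $\nu=(\nu_\tau,\nu_q,\nu_y)=(-\psi_{p\tau},1,-\psi_{py})$. Multiplying \eqref{scaled} by $-\mu$, we obtain
\begin{equation}\label{F}
\mathcal F_\e[\psi]:=\mu H-\bg_\e(\nu,\nu)=0,\qquad H=\bg_\e^{AA'}\psi_{AA'}+\kappa\bg_\e^{qq}-\mathbf f_\e .
\end{equation}
Here $\bg_\e$ and $\mathbf f_\e$ depend only on the point and on $\psi$ and its first derivatives. Thus $\mathcal F_\e$ is a smooth function of the $2$-jet of $\psi$, \emph{also where $\mu\leq0$}.

Let $G^{ij}=\p\mathcal F_\e/\p\psi_{ij}$, taken symmetric, where now $i,j\in\{\tau,p,y\}$. For $\zeta=(\zeta_\tau,\zeta_p,\zeta_y)$ put $\zeta'=(\zeta_\tau,0,\zeta_y)$. Then
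\[
G(\zeta,\zeta)=H\zeta_p^2+2\zeta_p\,\bg_\e(\nu,\zeta')+\mu\,\bg_\e(\zeta',\zeta').
\]
On a solution of \eqref{F} this gives
\begin{equation}\label{sign}
\mu\,G(\zeta,\zeta)=\bg_\e(\zeta_p\nu+\mu\zeta',\,\zeta_p\nu+\mu\zeta').
\end{equation}
So $G$ is Lorentzian wherever $\mu>0$ and $\bg_\e$ is Lorentzian.

We now transform the profile and continue it past $\tau_1$. By Lemma \ref{profile}(a), there is $\tau_2>\tau_1$ such that $1+\tau bV_0$ has a positive lower bound for $\tau\leq\tau_2$. Thus $\sv$ and $\sq$ are smooth for $\tau\leq\tau_2$. Moreover $\sq_\xi\to1$ and $\sv_\xi\to0$ as $|\xi|\to\infty$, uniformly in $\tau$. At a zero of $\sq_\xi$, \eqref{char} shows that $aV_0'<0$. Hence
\begin{equation}\label{zero}
\sq_\xi=0\quad\Longrightarrow\quad\sv_\xi=\frac{V_0'}{(1+\tau bV_0)^2}>0 .
\end{equation}
Since $\sq_\xi\geq0$ for $\tau\leq\tau_1$, compactness lets us fix $\kappa$ so large that $\spp=\sv+\kappa\sq$ satisfies $\spp_\xi\geq c>0$ for $\tau\leq\tau_1$. After decreasing $\tau_2$, a positive lower bound holds for $\tau\leq\tau_2$. The number $\tau_2$ may be taken arbitrarily close to $\tau_1$. It therefore suffices to prove that $T_\e\leq\tau_2^2\e^{-2}$ for small $\e$.

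Use $p=\spp(\tau,\xi)$ as a coordinate in place of $\xi$, and define
\[
\bar\psi(\tau,p)=\spp\sq+\int_\xi^\infty\sv\sq_\xi\,d\xi'-\tfrac12\kappa\sq^2,\qquad 0\leq\tau\leq\tau_2 .
\]
For $\tau<\tau_1$ this is the transform \eqref{leg} of $U(\tau,q,\omega_1)$. We put a bar on quantities computed from $\bar\psi$ with $\e=0$. Then
\[
\bar\psi_p=\sq,\qquad\bar\mu=\frac{\sq_\xi}{\spp_\xi},\qquad\bar H=\kappa a\sv-b\sv^2=\spp_\tau .
\]
Thus $\bar L=\p_\tau+\bar H\p_p$ is the $\tau$-derivative at fixed $\xi$. For all $\tau\in[\tau_0,\tau_2]$ we have $\mathcal F_0[\bar\psi]=\bar L\bar\psi_p-a\sv=\sq_\tau-a\sv=0$, and
\begin{equation}\label{Gbar}
\bar G(\zeta,\zeta)=\zeta_p(\zeta_\tau+\bar H\zeta_p)+\tau^{-3}\bar\mu\,\zeta_y^2 .
\end{equation}
The functions $\bar H$ and $\bar\mu$ are bounded, and $\bar\psi=p^2/(2\kappa)$ for $p\geq\kappa M$. The zeros of $\bar\mu$ form a compact set in the $(\tau,p)$-plane. By \eqref{zero},
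\begin{equation}\label{Lmu}
\bar L\bar\mu=\frac{a\sv_\xi}{\spp_\xi}<0\quad\text{where }\bar\mu=0 .
\end{equation}
Finally, by \eqref{tau} and \eqref{char}, there is a point $(\tau_3,p_3)$ with $\tau_1<\tau_3<\tau_2$ and $p_3<\kappa M$ at which
\begin{equation}\label{neg}
\bar\mu(\tau_3,p_3)<0 .
\end{equation}

\subsection{An energy estimate up to the change of type}
From now on $\p=(\p_\tau,\p_p,\p_y)$. Consider the covector field $n'=(\bar H+\gamma,-1,0)$, with $\gamma>0$. By \eqref{Gbar},
\[
\bar G(n',n')=-\gamma,\qquad\bar Z:=\bar G^{ij}n_j'\p_i=-\tfrac12\bar L+\tfrac12\gamma\p_p .
\]
By \eqref{Lmu}, we can fix $\gamma$ so small that
\begin{equation}\label{Zmu}
\bar Z\bar\mu>0\quad\text{where }\bar\mu=0 .
\end{equation}
Next put $p_0=\kappa M+1$. For $\sigma>0$ and $2\tau_0\leq s\leq\tau_2$, let
\[
\ft=\tau+\sigma(p_0-p)+\sigma^2y^2,\qquad\Sigma_s=\{\tau\geq\tau_0,\ p\leq p_0,\ \ft\leq s\},\qquad\Sigma=\Sigma_{\tau_2}.
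\]
On $\Sigma$ we have $\tau\leq\tau_2$ and $\sigma^2y^2\leq\tau_2$. So $n=d\ft=(1,-\sigma,2\sigma^2y)$ satisfies
\[
\bar G(n,n)=-\sigma+O(\sigma^2),\qquad\bar G(n,n')=-\tfrac12+O(\sigma)\quad\text{on }\Sigma .
\]
Fix $\sigma$ so small that both are negative on $\Sigma$ and that $(\tau_3,p_3,0)\in\Sigma$. The sets $\Sigma_s$ are compact and convex, and they all contain $\Sigma_{2\tau_0}$. Hence Sobolev's inequality holds on them with a uniform constant. Write
\[
\|v\|_\lambda^2=\int_{\Sigma_s}e^{-\lambda\ft}v^2\,d\tau\,dp\,dy .
\]

\begin{lem}\label{tricomi}
There are $\delta_0\in(0,1)$ and $C$ with the following property. Let $\e\leq\delta_0$, $\lambda\geq1/\delta_0$ and $2\tau_0\leq s\leq\tau_2$. Let $\psi\in C^\infty(\Sigma_s)$ solve \eqref{F}, with $\mu>0$ and $\|\psi-\bar\psi\|_{C^3(\Sigma_s)}\leq\delta_0$. Then every $v\in C^\infty(\Sigma_s)$ that vanishes near $\tau=\tau_0$ and near $p=p_0$ satisfies
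\[
\|\p v\|_\lambda\leq C\lambda^{-1/2}\|G^{ij}\p_i\p_jv\|_\lambda .
\]
\end{lem}

The constant does not depend on a lower bound for $\mu$.

\begin{proof}
Let $Z=G^{ij}n_j'\p_i$. We have the identity
\begin{equation}\label{mult}
2(G^{ij}\p_i\p_jv)\,Zv=\p_i\big(2G^{ij}\p_jv\,Zv-Z^iG(dv,dv)\big)+\mathcal R(dv),
\end{equation}
where
\[
\mathcal R(\zeta)=(ZG^{ij})\zeta_i\zeta_j+(\p_iZ^i)G(\zeta,\zeta)-2(\p_iG^{ij})\zeta_jZ^l\zeta_l-2G^{ij}\zeta_j(\p_iZ^l)\zeta_l .
\]
The vector field under the divergence, paired with $n$, equals $e_n(dv)$, where
\[
e_n(\zeta)=2G(n,\zeta)G(n',\zeta)-G(n,n')G(\zeta,\zeta).
\]
This expression is linear in $n$. Recall that it is positive definite in $\zeta$ whenever $G$ is Lorentzian and $G(n,n)$, $G(n',n')$, $G(n,n')$ are negative. Decomposing $\zeta$ along $n'$ and its $G$-orthogonal complement also gives $e_{n'}(\zeta)\geq G(n',\zeta)^2$.

Choose $c_1>0$ so that $n''=n-c_1n'$ satisfies $\bar G(n'',n'')<0$ and $\bar G(n'',n')<0$ on $\Sigma$. For small $\delta_0$, these inequalities and $\bar G(n',n')<0$ remain true with $G$ in place of $\bar G$. Moreover $G$ is Lorentzian, by \eqref{sign}. Hence
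\begin{equation}\label{epos}
e_n(dv)=e_{n''}(dv)+c_1e_{n'}(dv)\geq c_1(Zv)^2 .
\end{equation}

Now consider the barred forms on the compact set $\Sigma\cap\{\bar\mu\geq0\}$. Where $\bar\mu>0$, the form $\bar e_n$ is positive definite. Where $\bar\mu=0$, \eqref{Gbar} is a Lorentzian form in the two variables $(\zeta_\tau,\zeta_p)$. At such a point $\bar e_n$ is positive definite in these two variables and independent of $\zeta_y$, so its kernel is spanned by $dy$. There we also have $\bar G^{iy}=0$ for all $i$ and $\bar Z^y=0$. Therefore \eqref{Zmu} gives
\[
\bar{\mathcal R}(dy)=\bar Z\bar G^{yy}=\tau^{-3}\bar Z\bar\mu>0 .
\]
By compactness, there are $\lambda_0,c_2>0$ such that
\[
\lambda_0\bar e_n(\zeta)+\bar{\mathcal R}(\zeta)\geq3c_2|\zeta|^2\quad\text{on }\Sigma\cap\{\bar\mu\geq0\}.
\]
For small $\delta_0$, this holds with $2c_2$ in place of $3c_2$ on $\Sigma\cap\{\bar\mu\geq-\delta_0\}$. The latter set contains $\Sigma_s$, because $\mu>0$. The coefficients of $e_n$ and $\mathcal R$ involve at most three derivatives of $\psi$. Decreasing $\delta_0$ again, we get $\lambda_0e_n+\mathcal R\geq c_2|\zeta|^2$ on $\Sigma_s$. By \eqref{epos}, for $\lambda\geq2\lambda_0$,
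\[
\lambda e_n(dv)+\mathcal R(dv)\geq c_2|\p v|^2+\tfrac12c_1\lambda(Zv)^2 .
\]

Multiply \eqref{mult} by $e^{-\lambda\ft}$ and integrate over $\Sigma_s$. The only boundary term comes from $\ft=s$, and it is nonnegative by \eqref{epos}. Thus
\[
c_2\|\p v\|_\lambda^2+\tfrac12c_1\lambda\|Zv\|_\lambda^2\leq2\|G^{ij}\p_i\p_jv\|_\lambda\|Zv\|_\lambda,
\]
and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
Suppose that $T_\e>\tau_2^2\e^{-2}$ for a sequence $\e\to0$. Fix $R>M$ such that $|\bar\psi_p|\leq R-2$ and $|y|\leq R-2$ on $\Sigma$. For small $\e$ in the sequence, $\phi$ is smooth on the set $\tau_0\leq\tau\leq\tau_2$, $q\geq-R$, $|y|\leq R$, and it vanishes for $q\geq M$.

For each $(\tau,y)$, take the largest interval $(q_-,\infty)\subset(-R,\infty)$ on which $\phi_{qq}+\kappa>0$. Let $\mathcal O$ be the image of the union of these intervals under $(\tau,q,y)\mapsto(\tau,\phi_q+\kappa q,y)$. The set $\mathcal O$ is relatively open and contains all points with $p\geq\kappa M$. On $\mathcal O$, formula \eqref{leg} defines a smooth solution $\psi$ of \eqref{F} with $\mu>0$.

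Put $z=\psi-\bar\psi$; it vanishes for $p\geq\kappa M$. For $\tau\leq2\tau_0$, the function $U_{qq}+\kappa=\spp_\xi/\sq_\xi$ has a positive lower bound. So Lemma \ref{conv} shows that, for small $\e$,
\begin{equation}\label{init}
\Sigma\cap\{\tau\leq2\tau_0\}\subset\mathcal O,\qquad z\to0\ \text{ in }C^\infty(\Sigma\cap\{\tau\leq2\tau_0\}).
\end{equation}
Let $S$ be the set of $s\in[2\tau_0,\tau_2]$ such that $\Sigma_s\subset\mathcal O$ and $\|z\|_{C^4(\Sigma_s)}\leq\delta_0$. By \eqref{init}, $S$ is an interval containing $2\tau_0$. We claim that
\begin{equation}\label{claim}
\sup_{s\in S}\|z\|_{C^4(\Sigma_s)}\to0\quad\text{as }\e\to0 .
\end{equation}

Let $s\in S$ and $|I|=5$. We have
\[
0=\p^I\mathcal F_\e[\psi]=G^{ij}\p_i\p_j\p^I\psi+\mathcal P_{\e,I}[\psi],
\]
where $\mathcal P_{\e,I}$ involves derivatives of $\psi$ of order at most $6$. It is affine in the derivatives of orders $5$ and $6$, with coefficients that depend smoothly on $\e$ and on the $4$-jet of $\psi$. Subtracting the corresponding identity for $\bar\psi$, we find
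\[
|G^{ij}\p_i\p_j\p^Iz|\leq C|\p^{\leq6}z|+C\e\quad\text{on }\Sigma_s .
\]
Let $\tilde z=\chi_1(\tau)z$, where $\chi_1$ is smooth, vanishes near $\tau_0$, and equals $1$ for $\tau\geq2\tau_0$. By \eqref{init},
\[
|G^{ij}\p_i\p_j\p^I\tilde z|\leq C|\p^{\leq6}\tilde z|+o(1).
\]
Since $\p_\tau\ft=1$, integration by parts in $\tau$ gives $\lambda\|v\|_\lambda\leq2\|\p_\tau v\|_\lambda$ for every $v$ that vanishes near $\tau=\tau_0$. This bounds the lower order derivatives of $\tilde z$ by those of order $6$. Applying Lemma \ref{tricomi} to $v=\p^I\tilde z$, we obtain
\[
\|\p^{\leq6}\tilde z\|_\lambda\leq C\sum_{|I|=5}\|\p\p^I\tilde z\|_\lambda\leq C\lambda^{-1/2}\|\p^{\leq6}\tilde z\|_\lambda+o(1),
\]
where $C$ is independent of $\lambda$, $s$ and $\e$. Fix $\lambda$ large. Then $\|z\|_{H^6(\Sigma_s)}\to0$ uniformly for $s\in S$, and Sobolev's inequality proves \eqref{claim}.

For small $\e$, \eqref{claim} and the openness of $\mathcal O$ show that $S$ is open in $[2\tau_0,\tau_2]$. To see that it is closed, let $s=\sup S>2\tau_0$, and let $(\tau,p,y)\in\Sigma_s$ with $p<p_0$. The points $(\tau,p',y)$ with $p<p'\leq p_0$ lie in sets $\Sigma_{s'}$ with $s'\in S$. At these points $|\psi_p|\leq R-1$ and $\mu\leq C$, so $\phi_{qq}+\kappa\geq1/C$. As $p'\downarrow p$, the value $q=\psi_p$ decreases to a limit. Since $\phi$ is smooth, $\phi_{qq}+\kappa\geq1/C$ at this limit as well. Thus $\Sigma_s\subset\mathcal O$, and $s\in S$ by continuity.

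Consequently $S=[2\tau_0,\tau_2]$. Then $\mu>0$ on all of $\Sigma$, and $\mu\to\bar\mu$ uniformly on $\Sigma$ by \eqref{claim}. This contradicts \eqref{neg}. Theorem \ref{upper} is proved, and with it Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Ali1} S. Alinhac, Blowup of small data solutions for a quasilinear wave equation in two space dimensions, Ann. of Math. 149 (1999), 97--127.

\bibitem{Ali2} S. Alinhac, Blowup of small data solutions for a class of quasilinear wave equations in two space dimensions, II, Acta Math. 182 (1999), 1--23.

\bibitem{Bur} N. Burq, Global Strichartz estimates for nontrapping geometries: about an article by H. Smith and C. Sogge, Comm. Partial Differential Equations 28 (2003), 1675--1683.

\bibitem{CD} T. J. Christiansen and K. Datchev, Low energy scattering asymptotics for planar obstacles, arXiv:2210.05744.

\bibitem{Chr} D. Christodoulou, \emph{The Formation of Shocks in 3-Dimensional Fluids}, European Mathematical Society, 2007.

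\bibitem{DHY} B. Ding, F. Hou and H. Yin, The sharp lifespan of small data smooth solutions to 2-D quadratic quasilinear wave equations in exterior domains, arXiv:2606.13996.

\bibitem{Fri} K. O. Friedrichs, Symmetric positive linear differential equations, Comm. Pure Appl. Math. 11 (1958), 333--418.

\bibitem{Hor} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{HY} F. Hou and H. Yin, Almost global solutions of 2-D quadratic quasilinear wave equations in exterior domains without the second null condition, arXiv:2611.01471.

\bibitem{HYY} F. Hou, H. Yin and M. Yuan, Global smooth solutions of 2-D quadratic quasilinear wave equations with null conditions in exterior domains, arXiv:2411.06984.

\bibitem{KK} S. Katayama and H. Kubo, Lower bound of the lifespan of solutions to semilinear wave equations in an exterior domain, arXiv:1009.1188.

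\bibitem{KSS1} M. Keel, H. Smith and C. D. Sogge, Global existence for a quasilinear wave equation outside of star-shaped domains, J. Funct. Anal. 189 (2002), 155--226.

\bibitem{KSS2} M. Keel, H. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002), 265--279.

\bibitem{KSS3} M. Keel, H. Smith and C. D. Sogge, Almost global existence for quasilinear wave equations in three space dimensions, J. Amer. Math. Soc. 17 (2004), 109--153.

\bibitem{Kubo} H. Kubo, Almost global existence for nonlinear wave equations in an exterior domain in two space dimensions, arXiv:1204.3725.

\bibitem{LRX} N.-A. Lai, C. Ren and W. Xu, Long-time existence of quasilinear wave equations exterior to star-shaped obstacle in 2D, arXiv:2507.06897.

\bibitem{MeS} R. B. Melrose and J. Sj\"ostrand, Singularities of boundary value problems, II, Comm. Pure Appl. Math. 35 (1982), 129--168.

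\bibitem{MS} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, SIAM J. Math. Anal. 38 (2006), 188--209.

\bibitem{Mor} C. S. Morawetz, The decay of solutions of the exterior initial-boundary value problem for the wave equation, Comm. Pure Appl. Math. 14 (1961), 561--568.

\bibitem{MRS} C. S. Morawetz, J. V. Ralston and W. A. Strauss, Decay of solutions of the wave equation outside nontrapping obstacles, Comm. Pure Appl. Math. 30 (1977), 447--508.

\bibitem{ShT} Y. Shibata and Y. Tsutsumi, Local existence of solution for the initial boundary value problem of fully nonlinear wave equation, Nonlinear Anal. 11 (1987), 335--365.

\bibitem{SS} H. Smith and C. D. Sogge, Global Strichartz estimates for nontrapping perturbations of the Laplacian, Comm. Partial Differential Equations 25 (2000), 2171--2183.

\bibitem{Spe} J. Speck, \emph{Shock Formation in Small-Data Solutions to 3D Quasilinear Wave Equations}, American Mathematical Society, 2016.

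\bibitem{Vac} L. Vacossin, Resolvent estimates in strips for obstacle scattering in 2D and local energy decay for the wave equation, arXiv:2211.17003.

\bibitem{Vai} B. R. Vainberg, On the short wave asymptotic behaviour of solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions of non-stationary problems, Russian Math. Surveys 30 (1975), no. 2, 1--58.

\end{thebibliography}
\end{document}
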